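\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\begin{center}
\begin{large}
\textbf{A Direct Proof of Khuri's Trapped Surface Criterion\\ in Spherical Symmetry}
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Khuri used a generalized Jang equation to obtain a criterion for
trapped surfaces on an arbitrary spherically symmetric slice. We
prove the criterion by integrating one linear combination of the two
constraint equations. No auxiliary equation is solved and no energy
condition is needed. The original statement contains a choice of sign
and a choice of time direction. As in the original proof, the
inequality must be assumed for both signs, and the surface obtained
may be either future or past trapped. Explicit examples show that the
statement is false without either qualification, and that its
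constant is optimal.
\end{abstract}

\begin{center}
\textbf{1. Introduction}
\end{center}\setcounter{equation}{0}
\setcounter{section}{1}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

According to Thorne's Hoop Conjecture [1], a black hole should form
whenever a body is small in every direction compared with its mass.
At the level of initial data, one looks for an inequality between
matter content and size that forces a trapped surface to be present.

In spherical symmetry such inequalities were proved on maximal slices
by Bizo\'n, Malec, and \'O Murchadha [2,3,4], and on a wider class of
extrinsically defined slices by Guven and \'O Murchadha [5]. Schoen
and Yau [6] found a criterion that needs no symmetry, and Yau [7]
added a contribution from the boundary. Khuri [8] then gave a
criterion with a boundary term which applies to every spherically
symmetric slice, and which retains its content in the maximal case.
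The purpose of this note is to give a short proof of that criterion.

Let $(M,g,k)$ be a smooth initial data set. Its energy and momentum
densities are
\begin{equation*}
16\pi\mu=R+(\mathrm{Tr}_{g}k)^{2}-|k|^{2},\qquad
8\pi J=\mathrm{div}_{g}\big(k-(\mathrm{Tr}_{g}k)g\big),
\end{equation*}
where $R$ is the scalar curvature. Spherical symmetry will mean that
$M\simeq\mathbb{R}^{3}$ and
\begin{equation*}
g=dr^{2}+\rho^{2}(r)d\chi^{2},\qquad
k=k_{a}(r)dr^{2}+k_{b}(r)\rho^{2}(r)d\chi^{2},
\end{equation*}
with $d\chi^{2}$ the unit round metric, $\rho(0)=0$, and $\rho'(0)=1$.
We have taken $r$ to be the distance from the center. This loses
nothing, since all quantities below are geometric. Write $S_{r}$ for
the centered sphere, $B_{r}$ for the closed ball it bounds, and
$n=\partial_{r}$. Then
\begin{equation*}
A(S_{r})=4\pi\rho^{2}(r),\qquad \mathrm{Rad}(B_{r})=r,\qquad
\mathrm{Vol}(B_{r})=4\pi\int_{0}^{r}\rho^{2}.
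\end{equation*}
By symmetry $J$ is radial, so $|J|=|J(n)|$. The null expansions of a
closed surface $S$ with outward mean curvature $H_{S}$ are
$\theta_{\pm}=H_{S}\pm\mathrm{Tr}_{S}k$. As in [8], $S$ is called
future trapped if $\theta_{+}<0$ and past trapped if
$\theta_{-}<0$.\medskip

\textbf{Theorem 1.} \textit{Let $(M,g,k)$ be a spherically symmetric
initial data set. Suppose that for some $r>0$ the inequality}
\begin{equation}\label{crit}
\min_{B_{r}}(\mu\mp J(n))+\frac{3}{32\pi}\theta_{+}\theta_{-}(r)>
\frac{3}{2}\frac{\mathrm{Rad}(B_{r})}{\mathrm{Vol}(B_{r})}
\end{equation}
\textit{holds for both signs, that is, with first term
$\min_{B_{r}}(\mu-|J|)$. Then $B_{r}$ contains a centered sphere
which is future or past trapped. The same is true if the right-hand
side of \eqref{crit} is replaced by $\frac{3}{2}A(S_{r})^{-1}$.}\medskip

The signs call for comment. Theorem 1 of [8] assumes the dominant
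energy condition $\mu\geq|J|$ and \eqref{crit}, and concludes that
there is a ``future (past)'' trapped surface. Read as two separate
assertions, one for each sign, that statement is false, and we do not
claim it. We show in Section 4 that one sign alone need not produce a
trapped surface of either kind, and that both signs together do not
allow the time direction to be prescribed. Nor does the argument of
[8] address the separate assertions. It excludes horizons of both
kinds and bounds $\min_{B_{r}}(\mu-J(w))$, where $w$ is a radial
field of length less than one whose direction is not controlled. It
therefore shows that \eqref{crit} for both signs forces a future or
past apparent horizon. Theorem 1 contains this result, with the same
constants. In addition it drops the energy condition and yields a
strictly trapped sphere. A horizon then exists by continuity, as
$\theta_{\pm}>0$ near the center. A version which does select the
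time direction is given in Section 3.

The only earlier proof known to us is the one in [8]. It solves a
generalized Jang equation and computes the Geroch energy of the
deformed metric. For this it needs three results of Bray and Khuri
[9,10]: an existence theorem, a scalar curvature identity, and a
formula for the resulting boundary flux. We use none of these, and
work on the given slice throughout.

Our one tool, identity \eqref{ms} below, is classical. It is the
radial equation for the Misner-Sharp energy [11], found for general
matter in Hayward [12, Eq.~(28a)] and in Guven and \'O Murchadha
[13]. We rederive it in a few lines. Hayward used it to prove that
this energy is monotone on untrapped regions, a fact which Anglada,
Dain, and Ortiz [14], following Reiris, applied to bound the size of
charged bodies. Closest to our argument is [5, Eq.~(53)], where the
energy is bounded below by $\frac{4\pi}{3}\mu\rho^{3}$ in special
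gauges, for nonincreasing $\mu$ and $J(n)$ of one sign. The final
passage from area to $\mathrm{Vol}/\mathrm{Rad}$ is taken from [8].
What we add is the observation that the classical identity already
gives the whole criterion, together with the examples of Section 4.

\begin{center}
\textbf{2. The Constraint Equations}
\end{center}\setcounter{equation}{0}
\setcounter{section}{2}

Set $p=\rho k_{b}$. Since $H_{S_{r}}=2\rho'/\rho$ and
$\mathrm{Tr}_{S_{r}}k=2k_{b}$, we have
\begin{equation}\label{theta}
\rho\,\theta_{\pm}=2(\rho'\pm p).
\end{equation}
The terms that enter the constraints are
\begin{gather*}
R=\frac{2(1-\rho'^{2})}{\rho^{2}}-\frac{4\rho''}{\rho},\qquad
(\mathrm{Tr}_{g}k)^{2}-|k|^{2}=4k_{a}k_{b}+2k_{b}^{2},\\
k-(\mathrm{Tr}_{g}k)g=(k_{a}-k_{b})dr^{2}-(k_{a}+k_{b})g,
\end{gather*}
and $\mathrm{div}_{g}(dr^{2})=(2\rho'/\rho)dr$. Hence
\begin{align}
8\pi\rho^{2}\mu&=2\rho k_{a}p-2\rho\rho''+1-\rho'^{2}+p^{2},\label{ham}\\
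8\pi\rho^{2}J(n)&=2\rho k_{a}\rho'-2\rho p'.\label{mom}
\end{align}
Subtract $p$ times \eqref{mom} from $\rho'$ times \eqref{ham}. The
terms containing $k_{a}$ cancel, which is why no condition on the
slicing is needed. What remains is a total derivative:
\begin{equation}\label{ms}
8\pi\rho^{2}\big(\mu\rho'-J(n)p\big)=\big[\rho(1-\rho'^{2}+p^{2})\big]'.
\end{equation}
The expression in brackets is twice the Misner-Sharp energy. It
vanishes at $r=0$, and by \eqref{theta} it equals
$\rho-\frac{1}{4}\rho^{3}\theta_{+}\theta_{-}$.

\begin{center}
\textbf{3. Existence of Trapped Spheres}
\end{center}\setcounter{equation}{0}
\setcounter{section}{3}

\textit{Proof of Theorem 1.} Suppose that no centered sphere in
$B_{r}$ is future or past trapped. By \eqref{theta} this says that
$|p|\leq\rho'$ on $(0,r]$. With $c=\min_{B_{r}}(\mu-|J|)$ it follows
that
\begin{equation}\label{key}
\mu\rho'-J(n)p\geq(\mu-|J|)\rho'\geq c\rho'.
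\end{equation}
Integrating \eqref{ms} from $0$ to $r$ now gives
\begin{equation*}
\frac{8\pi}{3}c\rho^{3}(r)\leq
\rho(r)-\frac{1}{4}\rho^{3}(r)\theta_{+}\theta_{-}(r).
\end{equation*}
Moreover $\mathrm{Vol}(B_{r})\leq A(S_{r})\mathrm{Rad}(B_{r})$,
because $\rho'\geq0$. After division by $\frac{8\pi}{3}\rho^{3}(r)$
we obtain
\begin{equation}\label{final}
c+\frac{3}{32\pi}\theta_{+}\theta_{-}(r)\leq\frac{3}{2A(S_{r})}
\leq\frac{3}{2}\frac{\mathrm{Rad}(B_{r})}{\mathrm{Vol}(B_{r})},
\end{equation}
which contradicts either form of the hypothesis.\hfill$\Box$\medskip

If $B_{r}$ has no past trapped sphere, as is customarily assumed in
the study of collapse, then the sphere found above is future trapped.
When the centered spheres are all contracting, or all expanding, one
can say more: only one direction of the current needs to be
counted.\medskip

\textbf{Corollary 2.} \textit{Suppose that $\mathrm{Tr}_{S}k\leq0$
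for every centered sphere $S\subset B_{r}$. If \eqref{crit} holds
with first term $\min_{B_{r}}\min\{\mu,\mu+J(n)\}$, then $B_{r}$
contains a future trapped sphere.}\medskip

\textit{Proof.} Otherwise $0\leq-p\leq\rho'$, so that
$\mu\rho'-J(n)p\geq\min\{\mu,\mu+J(n)\}\rho'$. Use this in place of
\eqref{key}.\hfill$\Box$\medskip

The substitution $k\mapsto-k$ fixes $\mu$, reverses $J$, and
exchanges $\theta_{+}$ with $\theta_{-}$. It turns Corollary 2 into
the corresponding statement for past trapped spheres.

\begin{center}
\textbf{4. Optimality of the Criterion}
\end{center}\setcounter{equation}{0}
\setcounter{section}{4}

The following examples play no part in the proof. They show that the
formulation of Theorem 1 is forced. Each is a smooth, complete data
set on $\mathbb{R}^{3}$ that obeys the dominant energy condition, and
so meets the standing hypotheses of [8].

To rule out trapped surfaces of arbitrary shape we use a standard
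comparison (cf.\ [3,5]). At a point farthest from the center, a
closed embedded surface $\Sigma\subset B_{r}$ touches a centered
sphere $S\subset B_{r}$ from the inside. There $H_{\Sigma}\geq H_{S}$
and $\mathrm{Tr}_{\Sigma}k=\mathrm{Tr}_{S}k$. Thus if $\theta_{+}>0$
on all centered spheres in $B_{r}$, then $B_{r}$ contains no future
trapped surface at all. The same holds for $\theta_{-}$ and past
trapped surfaces.\medskip

\textbf{Example 1 (one sign is not enough).} Take
\begin{equation*}
\rho=r,\qquad k_{a}=1,\qquad k_{b}=\frac{\tanh r}{r}.
\end{equation*}
The tensor $k=k_{b}g+r^{-2}(1-k_{b})(r\,dr)^{2}$ is smooth at the
origin, since $k_{b}$ is even and analytic with $k_{b}(0)=1$. Here
$p=\tanh r$ and $p'=1-p^{2}$, so \eqref{theta}--\eqref{mom} become
\begin{equation*}
r\theta_{\pm}=2(1\pm p),\qquad 8\pi r^{2}\mu=2rp+p^{2},\qquad
8\pi r^{2}J(n)=2rp^{2}.
\end{equation*}
As $0\leq p<1$, we have $\mu\geq|J|$ and $\theta_{\pm}>0$ everywhere.
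Thus there are no future or past trapped surfaces and no apparent
horizons. On the other hand $r^{-1}\tanh r$ is decreasing, so for
$r\geq5$
\begin{equation*}
\min_{B_{r}}(\mu+J(n))\geq\frac{\tanh r}{4\pi r}>\frac{9}{8\pi r^{2}}
=\frac{3}{2}\frac{\mathrm{Rad}(B_{r})}{\mathrm{Vol}(B_{r})}.
\end{equation*}
Since $\theta_{+}\theta_{-}>0$, inequality \eqref{crit} holds with
the lower sign. Replacing $k$ by $-k$ gives an example for the upper
sign. In particular, the failure does not depend on the sign
convention for $J$.\medskip

\textbf{Example 2 (the time direction cannot be prescribed).} Let
$r_{0}=3\pi/4$. Choose $\rho$ smooth and positive for $r>0$, with
$\rho=\sin r$ on $[0,r_{0}]$ and $\rho=r$ for large $r$. Put
$k=\lambda g$ with $\lambda$ constant. Then $J=0$ and
$16\pi\mu=R+6\lambda^{2}$. Since $R$ is bounded, we may fix
$\lambda>1$ so that $\mu>0$ everywhere. The ball $B_{r_{0}}$ is a
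piece of an expanding closed Friedmann slice, on which
\begin{equation*}
\mu=\frac{3(1+\lambda^{2})}{8\pi},\qquad
\theta_{\pm}=2(\cot r\pm\lambda),\qquad
\mathrm{Vol}(B_{r_{0}})=\frac{3\pi^{2}}{2}+\pi.
\end{equation*}
At $r=r_{0}$ the left-hand side of \eqref{crit} is $3/(4\pi)$ for
both signs, and this exceeds the right-hand side $9/(12\pi+8)$. Yet
$\theta_{+}\geq2(\lambda-1)>0$ throughout $B_{r_{0}}$, so this ball
contains no future trapped surface. With $k=-\lambda g$ it contains
no past trapped surface.\medskip

\textbf{Example 3 (the constant $3/2$ is optimal).} In Minkowski
space consider a graph $t=f(\rho)$, where $\rho=|x|$ and $f$ is
smooth and even with $|f_{,\rho}|<1$. Then
$dr=(1-f_{,\rho}^{2})^{1/2}d\rho$ and $\mu=|J|=0$. Identity
\eqref{ms} gives $\theta_{+}\theta_{-}=4/\rho^{2}$, and since
$\rho'>0$ both expansions are positive. So there are no trapped
surfaces, and the first inequality of \eqref{final} is an equality.

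Given a small $\varepsilon>0$, choose $f$ so that
$dr/d\rho\leq\varepsilon^{2}$ for
$\varepsilon^{2}\leq\rho\leq1-2\varepsilon$, and $dr/d\rho=1$ for
$\rho\geq1-\varepsilon$. The ball $B=\{\rho\leq1\}$ has radius at
least $\varepsilon$, of which at most $2\varepsilon^{2}$ lies in the
region $\rho\leq1-2\varepsilon$. Therefore
$\mathrm{Vol}(B)\geq4\pi(1-2\varepsilon)^{3}\mathrm{Rad}(B)$, and the
left-hand side of \eqref{crit} for $B$ is
\begin{equation*}
\frac{3}{8\pi}\geq\frac{3}{2}(1-2\varepsilon)^{3}
\frac{\mathrm{Rad}(B)}{\mathrm{Vol}(B)}.
\end{equation*}
Letting $\varepsilon\to0$ shows that the factor $3/2$ in \eqref{crit}
cannot be lowered.

\begin{center}
\textbf{References}
\end{center}

\noindent[1] K. Thorne, in \textit{Magic without Magic: John
Archibald Wheeler}, edited by J. Klauder (Freeman, San Francisco,
1972), p.~231.\medskip

\noindent[2] P. Bizo\'n, E. Malec, N. \'O Murchadha, Phys. Rev. Lett.
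\textbf{61}, 1147 (1988).\medskip

\noindent[3] P. Bizo\'n, E. Malec, N. \'O Murchadha, Class. Quantum
Grav. \textbf{6}, 961 (1989).\medskip

\noindent[4] E. Malec, N. \'O Murchadha, Phys. Rev. D \textbf{50},
R6033 (1994).\medskip

\noindent[5] J. Guven, N. \'O Murchadha, Phys. Rev. D \textbf{56},
7658 (1997); equation numbers refer to arXiv:gr-qc/9709066.\medskip

\noindent[6] R. Schoen, S.-T. Yau, Comm. Math. Phys. \textbf{90}, 575
(1983).\medskip

\noindent[7] S.-T. Yau, Adv. Theor. Math. Phys. \textbf{5}, 755
(2001).\medskip

\noindent[8] M. Khuri, \textit{The hoop conjecture in spherically
symmetric spacetimes}, Phys. Rev. D \textbf{80}, 124025 (2009);
statements are quoted from arXiv:0912.3533.\medskip

\noindent[9] H. Bray, M. Khuri, \textit{PDE's which imply the Penrose
Conjecture}, arXiv:0905.2622.\medskip

\noindent[10] H. Bray, M. Khuri, \textit{A Jang equation approach to
the Penrose Inequality}, arXiv:0910.4785.\medskip

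\noindent[11] C. Misner, D. Sharp, Phys. Rev. \textbf{136}, B571
(1964).\medskip

\noindent[12] S. Hayward, Phys. Rev. D \textbf{53}, 1938 (1996);
equation numbers refer to arXiv:gr-qc/9408002.\medskip

\noindent[13] J. Guven, N. \'O Murchadha, Phys. Rev. D \textbf{52},
758 (1995).\medskip

\noindent[14] P. Anglada, S. Dain, O. Ortiz, \textit{The inequality
between size and charge in spherical symmetry}, arXiv:1511.04489.

\end{document}
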